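\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\dinv}{\operatorname{dinv}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\PF}{\operatorname{PF}}
\newcommand{\touch}{\operatorname{touch}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\hPi}{\widehat{\Pi}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}[1]{\mathbf{1}_{\{#1\}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
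\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A short proof of the Theta conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05E05; Secondary: 05E10, 33D52}

\begin{document}

\begin{abstract}
We give a short proof of the touching refinement of the Theta conjecture. This theorem of Bai, Gu, Lin, Qiu and Zhang contains the shuffle theorem and both versions of the Delta conjecture. Like them, we pass to signed parking functions and delete the main diagonal. We then show that the algebraic side solves the resulting recurrence directly. To do so we extend the operator $\mathbf{\Pi}$ to nonsymmetric polynomials, where the Knop--Sahi raising operator produces the recurrence one variable at a time. Decorated rises are accounted for by one explicit linear map. The Dyck path algebra and the exchange relations of the original proof are not needed.
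\end{abstract}

\maketitle

\section{Introduction}

The shuffle theorem writes $\nabla e_d$, where $\nabla$ is the Macdonald eigenoperator of Bergeron and Garsia~\cite{BG99}, as a sum over parking functions weighted by two statistics, $\dinv$ and $\area$. It was conjectured by Haglund, Haiman, Loehr, Remmel and Ulyanov~\cite{HHLRU05}. Carlsson and Mellit~\cite{CM18} proved it, and introduced the Dyck path algebra for the purpose.

The Delta conjecture of Haglund, Remmel and Wilson~\cite{HRW18} extends this formula in two ways, one with decorated rises and one with decorated valleys. The rise version was established by D'Adderio and Mellit~\cite{DM22} and by Blasiak, Haiman, Morse, Pun and Seelinger~\cite{BHMPS23}.

D'Adderio, Iraci and Vanden Wyngaerd~\cite{DIVW21} predicted that their Theta operators enumerate parking functions carrying both decorations at once. D'Adderio, Interdonato, Iraci and Pagaria~\cite{DIIP} confirmed this at $q=1$, and Interdonato and Iraci~\cite{II26} found a candidate for the missing $q$-statistic. Their Theta conjecture and its touching refinement were recently proved by Bai, Gu, Lin, Qiu and Zhang~\cite{BGLQZ}, which also settled the valley version of the Delta conjecture. The notation in the statement is explained in Section~\ref{secPrelim}.

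\begin{theorem}[Bai et al.~\cite{BGLQZ}]\label{thmMain}
Let $d\geq j\geq1$ and $k,\ell\geq0$. Then
\[
  \Theta_{e_\ell}\Theta_{e_k}\nabla E_{d,j}
  =\sum_{\substack{\pi\in\PF_{d+k+\ell}^{\ast k,\bullet\ell}\\ \touch(\pi)=j}}
  q^{\dinv(\pi)}t^{\area(\pi)}x^\pi .
\]
\end{theorem}

\begin{corollary}\label{corMain}
Let $d\geq1$ and $k,\ell\geq0$.
\begin{enumerate}[(1)]
\item The sum of $q^{\dinv(\pi)}t^{\area(\pi)}x^\pi$ over $\PF_{d+k+\ell}^{\ast k,\bullet\ell}$ is $\Theta_{e_\ell}\Theta_{e_k}\nabla e_d$.
\item The corresponding sums over $\PF_{d+k}^{\ast k,\bullet0}$ and over $\PF_{d+k}^{\ast0,\bullet k}$ both equal $\Delta'_{e_{d-1}}e_{d+k}$.
\end{enumerate}
\end{corollary}

The purpose of this paper is to give a simpler proof of Theorem~\ref{thmMain}. The proof in~\cite{BGLQZ}, the only earlier one that we know, evaluates both sides at the alphabet $(q-1)X_n$, where $X_n=x_1+\cdots+x_n$. Deleting the main diagonal gives a recurrence for the combinatorial side. An endomorphism of the Dyck path algebra from~\cite{DIIP} gives a different recurrence for the algebraic side. The first is then converted into the second by means of factorized transfer matrices, exchange operators satisfying the braid relations, and a cyclic relation. We avoid the second recurrence and the conversion, by checking that the algebraic side satisfies the deletion recurrence itself.

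Here is the plan. We extend the operator $\mathbf\Pi$ in the definition of $\Theta_f$ to an operator $\hPi$ on all polynomials in $x_1,\ldots,x_n$. Up to a scalar, the generating series of the left side of Theorem~\ref{thmMain} at $(q-1)X_n$ is then the sum, over the $j$-element sets $A\subseteq[n]$, of
\[
  \cL_A=\frac{1}{(q;q)_{j-1}}\,
  \hPi\Biggl(\prod_{i\in A}x_i\prod_{i=1}^n
  \frac{(utx_i;t)_\infty}{(-rx_i;t)_\infty(-sx_i;t)_\infty}\Biggr).
\]
In~\eqref{eqF} we write down a polynomial $\cF(z_1,\ldots,z_n)$ of degree at most one in each $z_i$. Both sides of Theorem~\ref{thmMain} are expressed through its values.

\begin{theorem}[{= Theorem~\ref{thmAlg}}]\label{thmIntroAlg}
Let $A\subseteq[n]$. Put $z_i=0$ for $i\in A$ and $z_i=q^{\#\{a\in A:\,a<i\}}$ for $i\notin A$. Then $\cL_A=\cF(z_1,\ldots,z_n)\prod_{i\in A}x_i$.
\end{theorem}

On the combinatorial side, let $F_\alpha$ be the normalized generating function of the signed parking functions whose undecorated steps on the main diagonal spell the word $\alpha$. Let $\lambda_i(\alpha)$ count the letters of $\alpha$ that are at most $i^-$.

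\begin{theorem}[{= Theorem~\ref{thmComb}}]\label{thmIntroComb}
For every signed word $\alpha$, we have $F_\alpha=\cF(q^{\lambda_1(\alpha)},\ldots,q^{\lambda_n(\alpha)})$.
\end{theorem}

Summing over the signs in $\alpha$ turns the second evaluation of $\cF$ into the first, and Theorem~\ref{thmMain} follows.

The combinatorial framework is that of~\cite{BGLQZ}. From that paper we take the use of signed labels, the deletion recurrence, the algebra $\cQ_n$, and the idea that $F_\alpha$ is affine in each $q^{\lambda_i(\alpha)}$. Propositions~\ref{propDeletion} and~\ref{propProduct} and Lemmas~\ref{lemPascal}, \ref{lemFirst} and~\ref{lemSigns} are versions of results found there, and all of them are proved here. Deletion of the main diagonal was used in~\cite{II26} for the Schr\"oder case, and Proposition~\ref{propProduct} is a schedule formula in the sense of Haglund and Sergel~\cite{HS21}. Nonsymmetric versions of $\nabla$ and of the Theta operators appear in work of Blasiak et al.~\cite{BHMPS25} and of Qiu and Zhang~\cite{QZ26}. Proposition~\ref{propRaise} plays, in $n$ variables, the role of the endomorphism of~\cite{DIIP}.

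Two steps are new. One is Theorem~\ref{thmIntroAlg}, together with Lemma~\ref{lemPsiEv}, which ties it to the deletion. The other is the closed form in Theorem~\ref{thmRise} for the effect of decorated rises, whose short proof replaces \cite[Theorem~6.2 and Appendix~A]{BGLQZ}. Beyond basic facts on Macdonald polynomials, the proof of Theorem~\ref{thmMain} quotes three results: a formula of Haglund (Proposition~\ref{propHaglund}), superization (Proposition~\ref{propSuper}), and the standard properties of nonsymmetric Macdonald polynomials (Theorem~\ref{thmKnop}). It does not assume the shuffle theorem or any case of the Delta conjecture.

Section~\ref{secPrelim} fixes notation and reduces the problem to signed parking functions. Section~\ref{secAlg} proves Theorem~\ref{thmIntroAlg}. Section~\ref{secDeletion} derives the deletion recurrence, whose coefficients are computed without decorated rises in Section~\ref{secNoRise} and with them in Section~\ref{secRise}. Section~\ref{secSolution} proves Theorems~\ref{thmIntroComb} and~\ref{thmMain} and Corollary~\ref{corMain}.

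\section{Preliminaries}\label{secPrelim}

\subsection{Symmetric functions}

Let $\Lambda$ be the algebra of symmetric functions over $\mathbb Q(q,t)$. We use plethystic notation and the modified Macdonald polynomials $\widetilde H_\mu$ as in~\cite{Hag08}. Put $M=(1-q)(1-t)$, $(a;q)_m=\prod_{i=0}^{m-1}(1-aq^i)$ and $[m]_q=(1-q^m)/(1-q)$. For $I\subseteq[n]=\{1,\ldots,n\}$, write $x_I=\prod_{i\in I}x_i$, and let $I_{<k}$ and $I_{>k}$ be the sets of elements of $I$ below and above $k$.

The cells of a partition $\mu$ are the pairs $(i,j)$ with $1\leq i\leq\mu_j$. Set
\[
  B_\mu=\sum_{(i,j)\in\mu}q^{i-1}t^{j-1},\qquad
  \Pi_\mu=\prod_{(i,j)\in\mu\setminus\{(1,1)\}}(1-q^{i-1}t^{j-1}).
\]
The operators $\nabla$, $\Delta'_f$ and $\mathbf\Pi$ multiply $\widetilde H_\mu$ by $e_{|\mu|}[B_\mu]$, $f[B_\mu-1]$ and $\Pi_\mu$, respectively. For $g$ without constant term, $\Theta_fg=\mathbf\Pi\bigl(f[X/M]\,\mathbf\Pi^{-1}g\bigr)$. The functions $E_{d,j}$ are defined by
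\[
  e_d\Bigl[X\frac{1-z}{1-q}\Bigr]=\sum_{j=1}^d\frac{(z;q)_j}{(q;q)_j}E_{d,j}.
\]
The case $z=q$ shows that $\sum_jE_{d,j}=e_d$.

\begin{proposition}[{Haglund~\cite[equation~(215)]{Hag04}}]\label{propHaglund}
For $d\geq j\geq1$,
\[
  \nabla E_{d,j}=t^{d-j}(1-q^j)\,\mathbf\Pi\Bigl(h_{d-j}\Bigl[\frac XM\Bigr]h_j\Bigl[\frac X{1-q}\Bigr]\Bigr).
\]
\end{proposition}

Let $P_\nu(x;q,t)$ be the Macdonald polynomials of~\cite[Chapter~VI]{Mac95}. By definition, $\widetilde H_\mu[(t-1)X;q,t]$ is proportional to $P_\mu(x;q,t^{-1})$. The symmetries $\widetilde H_\mu[X;q,t]=\widetilde H_{\mu'}[X;t,q]$ and $P_\nu(x;q,t)=P_\nu(x;q^{-1},t^{-1})$ therefore give
\begin{equation}\label{eqHP}
  \widetilde H_\mu[(q-1)X_n]\in\mathbb Q(q,t)\cdot P_{\mu'}(x_1,\ldots,x_n;t^{-1},q).
\end{equation}
The right side is zero when $\mu'$ has more than $n$ parts.

\subsection{Combinatorial objects}

The \emph{signed letters} are $1^-<1^+<\cdots<n^-<n^+$, with weights $\wt(i^-)=-x_i$ and $\wt(i^+)=qx_i$. We place the unsigned letter $i$ between $i^-$ and $i^+$. For letters of either sort, $c\prec c'$ means that $c<c'$, or that $c=c'$ is negative. For a signed letter $c$,
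\begin{equation}\label{eqSignless}
  c\prec i^-\iff c\prec i\iff c\prec i^+.
\end{equation}
For a word $\alpha$ in the signed letters, let $\wt(\alpha)$ be the product of the weights of its letters, and put
\[
  \inv(\alpha)=\#\{a<b:\alpha_a\prec\alpha_b\},\qquad
  \lambda_z(\alpha)=\#\{a:\alpha_a\prec z\}.
\]

A Dyck path of size $N$ is encoded by its area sequence $(a_1,\ldots,a_N)$, with $a_1=0$ and $0\leq a_i\leq a_{i-1}+1$. Its $i$th north step, or simply \emph{step} $i$, starts on the diagonal $y=x+a_i$. For $i\geq2$, step $i$ is a \emph{rise} if $a_i=a_{i-1}+1$, and a \emph{valley} otherwise.

\begin{definition}[Interdonato and Iraci~\cite{II26}]\label{defPF}
An element $\pi$ of $\PF_N^{\ast k,\bullet\ell}$ is a Dyck path of size $N$ with positive integer labels $w_1,\ldots,w_N$, a set $\RR$ of $k$ \emph{decorated rises}, and a set $\DD$ of $\ell$ \emph{decorated valleys}. We require $w_{i-1}\prec w_i$ whenever $i$ is a rise, and whenever $i\in\DD$ and $a_i=a_{i-1}$. Set
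\[
  x^\pi=\prod_ix_{w_i},\qquad \area(\pi)=\sum_{i\notin\RR}a_i,\qquad
  \touch(\pi)=\#\{i\notin\DD:a_i=0\}.
\]
Each rise is matched with the first later pair of consecutive east steps whose common vertex is on the diagonal where the rise starts. The set $\DD^*$ of \emph{star valleys} consists of the decorated valleys that directly follow a pair matched with a decorated rise. An \emph{inversion} is a pair $i<i'$ of one of four types:
\[
\begin{array}{ll}
  (1)\ \ i\notin\DD,\ a_i=a_{i'},\ w_i\prec w_{i'};&
  (2)\ \ i\notin\DD,\ a_i=a_{i'}+1,\ w_{i'}\prec w_i;\\[2pt]
  (3)\ \ i\in\DD^*,\ i'\in\DD,\ a_i=a_{i'},\ w_i\prec w_{i'};\qquad&
  (4)\ \ i\in\DD^*,\ i'\notin\DD,\ a_i=a_{i'},\ w_{i'}\prec w_i.
\end{array}
\]
Finally,
\begin{equation}\label{eqDinv}
  \dinv(\pi)=\#\{\text{inversions}\}-|\DD\setminus\DD^*|
  -\#\{i<i':i\in\RR,\ i'\in\DD,\ a_i=a_{i'}+1\}.
\end{equation}
\end{definition}

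Suppose that $a_{i-1}>a_i$, and let $p<i$ be maximal with $a_p=a_i$. After step $p$, the path first returns to the diagonal $y=x+a_i$ at the start of step $i$. So the two east steps before step $i$ are matched with the rise $p+1$. Thus, for $i\in\DD$,
\begin{equation}\label{eqStar}
  i\in\DD^*\iff a_{i-1}>a_i\ \text{ and }\ p+1\in\RR.
\end{equation}

\emph{Signed parking functions} and their statistics are defined by reading Definition~\ref{defPF} with signed letters as labels. They form the sets $\PF_{N,\pm}^{\ast k,\bullet\ell}$.

For $J\subseteq[N-1]$, let $\mathsf F_J$ be the fundamental quasisymmetric function of degree $N$. Let $\widetilde{\mathsf F}_J$ be the sum of $\wt(c_1\cdots c_N)$ over the signed words $c_1\leq\cdots\leq c_N$ in which $c_i=c_{i+1}$ occurs only if the letter is negative and $i\in J$, or the letter is positive and $i\notin J$.

\begin{proposition}[{Haglund, Haiman and Loehr~\cite[Proposition~4.2]{HHL05}}]\label{propSuper}
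If $f=\sum_Jb_J\mathsf F_J$ is symmetric, then $\sum_Jb_J\widetilde{\mathsf F}_J=f[(q-1)X_n]$.
\end{proposition}

The cited statement gives $i^+$ and $i^-$ independent weights $x_i$ and $y_i$, and says that $p_m$ becomes $\sum_i(x_i^m+(-1)^{m-1}y_i^m)$. With our weights this is $(q^m-1)p_m[X_n]$.

\begin{proposition}\label{propSigned}
Let $f\in\Lambda$ be homogeneous of degree $N\leq n$. If
\[
  f[(q-1)X_n]=\sum_{\substack{\pi\in\PF_{N,\pm}^{\ast k,\bullet\ell}\\ \touch(\pi)=j}}
  q^{\dinv(\pi)}t^{\area(\pi)}\wt(w_1\cdots w_N),
  \quad\text{then}\quad
  f=\sum_{\substack{\pi\in\PF_N^{\ast k,\bullet\ell}\\ \touch(\pi)=j}}
  q^{\dinv(\pi)}t^{\area(\pi)}x^\pi.
\]
\end{proposition}

\begin{proof}
Fix a path and its decorations, and read the steps in the lexicographic order of $(a_i,\one{i\in\DD},i)$, as in~\cite{II26}. In every comparison $w_i\prec w_{i'}$ of Definition~\ref{defPF}, step $i$ is read before step $i'$. Standardize a labeling by numbering its labels $1,\ldots,N$ in increasing order, taking equal negative labels in reading order and other equal labels in the reverse order. This preserves the outcome of all those comparisons.

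The labelings with a given standardization have generating function $\mathsf F_J$ in the ordinary case and $\widetilde{\mathsf F}_J$ in the signed case, where $J$ is the set of $i$ that are read before $i+1$. So the two sums in the statement are $\sum b_J\widetilde{\mathsf F}_J$ and $\sum b_J\mathsf F_J$, with the same coefficients $b_J$.

The $\widetilde{\mathsf F}_J$ have coefficients in $\mathbb Z[q]$. At $q=0$ they become $(-1)^N\mathsf F_{[N-1]\setminus J}(x_1,\ldots,x_n)$, and these are linearly independent because $n\geq N$. Hence the $\widetilde{\mathsf F}_J$ are linearly independent over $\mathbb Q(q,t)$. By Proposition~\ref{propSuper}, the $b_J$ are the coefficients of $f$.
\end{proof}

From now on $n\geq1$ is fixed. Unless stated otherwise, series are formal power series in $u,r,s$ with coefficients in $\mathbb Q(q,t)[x_1,\ldots,x_n]$, and operators act on their coefficients. We write $f(0)$ for the value of $f$ at $x_1=\cdots=x_n=0$, and
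\[
  f^\sharp:=f\big|_{u\mapsto ut,\ s\mapsto st}.
\]

\section{The Theta operator and the affine Hecke algebra}\label{secAlg}

In this section we extend $\mathbf\Pi$ to nonsymmetric polynomials and prove Theorem~\ref{thmIntroAlg}.

\subsection{The operator \texorpdfstring{$\hPi$}{Pi}}

Let $s_i$ exchange $x_i$ and $x_{i+1}$, and define
\[
  T_if=s_if+(1-q)x_{i+1}\frac{f-s_if}{x_{i+1}-x_i},\qquad
  \omega f=f(tx_n,x_1,\ldots,x_{n-1}),\qquad
  Y=T_1\cdots T_{n-1}\omega.
\]
The operator $T_i$ is invertible, since $(T_i-1)(T_i+q)=0$. It commutes with multiplication by anything symmetric in $x_i,x_{i+1}$, and
\begin{equation}\label{eqT}
  T_i1=1,\qquad T_ix_i=qx_{i+1}.
\end{equation}

We use the following properties of the nonsymmetric Macdonald polynomials. They are in \cite[Sections~3, 4 and~6]{Knop97}, where $T_i,\omega,Y$ are called $\overline H_i,\Delta,\xi_1^{-1}$ and the parameters $(q,t)$ correspond to our $(t^{-1},q)$. Part~(2) is due independently to Sahi~\cite{Sahi96}.

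\begin{theorem}[Knop~\cite{Knop97}]\label{thmKnop}
There is a basis $\{\cE_\eta:\eta\in\mathbb Z_{\geq0}^n\}$ of $\mathbb Q(q,t)[x_1,\ldots,x_n]$, with $\cE_\eta$ homogeneous of degree $|\eta|$ and $\cE_0=1$, that has the following properties.
\begin{enumerate}[(1)]
\item $Y\cE_\eta=q^{\#\{i:\,\eta_i>\eta_1\}}t^{\eta_1}\cE_\eta$.
\item $x_n\,\omega\cE_\eta$ is a scalar multiple of $\cE_{(\eta_2,\ldots,\eta_n,\eta_1+1)}$.
\item For a partition $\nu$ with at most $n$ parts, let $V_\nu$ be spanned by the $\cE_\eta$ with $\eta$ a rearrangement of $\nu$. Then $V_\nu$ is stable under every $T_i$ and contains $P_\nu(x_1,\ldots,x_n;t^{-1},q)$.
\end{enumerate}
\end{theorem}

\begin{definition}
Let $\hPi$ be the linear operator that acts on $V_\nu$ as the scalar $\Pi_{\nu'}$. Put
\[
  \hPi_0f=f(0),\qquad \hPi_wf=\frac{\hPi f}{(q;q)_{w-1}}\quad(w\geq1).
\]
\end{definition}

By~\eqref{eqHP} and Theorem~\ref{thmKnop}(3),
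\begin{equation}\label{eqExtend}
  (\mathbf\Pi f)[(q-1)X_n]=\hPi\bigl(f[(q-1)X_n]\bigr)\qquad(f\in\Lambda).
\end{equation}

\begin{proposition}\label{propRaise}
Let $m\in[n]$ and $(y_1,\ldots,y_n)=(tx_{m+1},\ldots,tx_n,x_1,\ldots,x_m)$. Let $T_i^y$ be given by the formula for $T_i$ in the variables $y_1,\ldots,y_n$. Then, for every polynomial $f$,
\[
  \hPi(x_mf)=x_m\Bigl(\hPi\bigl(f-\omega T_1^y\cdots T_{n-1}^yf\bigr)+f(0)\Bigr).
\]
\end{proposition}

\begin{proof}
The operator $\omega=T_{n-1}^{-1}\cdots T_1^{-1}Y$ preserves each $V_\nu$, so it commutes with $\hPi$. Since $y_i=\omega^{n-m}x_i$, conjugation by $\omega^{n-m}$ reduces the claim to the case $m=n$, in which $y_i=x_i$.

It is enough to take $f=\omega\cE_\eta$. If $\eta=0$, both sides equal $x_n$, because $x_n\in V_{(1)}$. Otherwise $f(0)=0$. Let $\nu$ be the decreasing rearrangement of $\eta$, and let $b=\#\{i:\eta_i>\eta_1\}$. Increasing $\eta_1$ by one adds the cell $(b+1,\eta_1+1)\neq(1,1)$ to $\nu'$. By Theorem~\ref{thmKnop}(2), the left side is $(1-q^bt^{\eta_1})\Pi_{\nu'}x_nf$. The right side is the same, since $f\in V_\nu$ and $\omega T_1\cdots T_{n-1}f=\omega Y\cE_\eta=q^bt^{\eta_1}f$.
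\end{proof}

\subsection{The Theta operator}

Let
\[
  G(x)=\frac{(utx;t)_\infty}{(-rx;t)_\infty(-sx;t)_\infty},
  \qquad\text{where}\quad
  (ax;t)_\infty^{\pm1}=\sum_{m\geq0}(ax)^m\,h_m\Bigl[\frac{\mp1}{1-t}\Bigr].
\]
The relation $(ax;t)_\infty=(1-ax)(atx;t)_\infty$ gives
\begin{equation}\label{eqG}
  (1+sx)G(x)=(1-utx)G^\sharp(x),\qquad G(tx)=(1+rx)G^\sharp(x).
\end{equation}
For $A\subseteq[n]$, define
\begin{equation}\label{eqL}
  \cL_A=\hPi_{|A|}\Bigl(x_A\prod_{k=1}^nG(x_k)\Bigr).
\end{equation}

\begin{proposition}\label{propTheta}
For $j\geq1$,
\[
  \sum_{d\geq j}\sum_{k,\ell\geq0}u^{d-j}r^ks^\ell
  \bigl(\Theta_{e_\ell}\Theta_{e_k}\nabla E_{d,j}\bigr)[(q-1)X_n]
  =(-1)^j(q;q)_j\sum_{|A|=j}\cL_A.
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{propHaglund},
\[
  \Theta_{e_\ell}\Theta_{e_k}\nabla E_{d,j}
  =t^{d-j}(1-q^j)\,\mathbf\Pi\bigl(e_\ell[X/M]\,e_k[X/M]\,h_{d-j}[X/M]\,h_j[X/(1-q)]\bigr).
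\]
Apply~\eqref{eqExtend}. The alphabet $X/M$ becomes $-X_n/(1-t)$, so the sums over $\ell,k,d$ produce $\prod_iG(x_i)$. The last factor becomes $h_j[-X_n]=(-1)^j\sum_{|A|=j}x_A$. Finally, $(1-q^j)\hPi=(q;q)_j\hPi_j$.
\end{proof}

\subsection{The algebraic recurrence}

For $I\subseteq[n]$ and $k\in[n]$, put
\begin{equation}\label{eqM}
  p_{I,k}=\begin{cases}(ut+rq^{-|I_{>k}|})\,x_k,&k\in I,\\ 1+rq^{-|I_{>k}|}x_k,&k\notin I,\end{cases}
  \qquad\qquad
  \cM_I=\hPi_{|I|}\Bigl(\prod_{k=1}^np_{I,k}\,G^\sharp(x_k)\Bigr).
\end{equation}
The polynomial announced in the introduction is
\begin{equation}\label{eqF}
  \cF(z_1,\ldots,z_n)=\sum_{I\subseteq[n]}\cM_I
  \prod_{k\in I}\frac{z_kq^{|I_{>k}|}-1}{1+sx_k}
  \prod_{k\notin I}\frac{1+sx_kz_kq^{|I_{>k}|}}{1+sx_k}.
\end{equation}
For $A\subseteq[n]$, let $z^A$ be the point with $z_k^A=0$ for $k\in A$ and $z_k^A=q^{|A_{<k}|}$ for $k\notin A$.

We pass from~\eqref{eqL} to~\eqref{eqM} one variable at a time. For $0\leq m\leq n$, $A\subseteq[m]$ and $I\subseteq[n]\setminus[m]$, set
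\[
  f_m(A,I)=x_A\prod_{k\leq m}G(x_k)\prod_{k>m}p_{I,k}\,G^\sharp(x_k),\qquad
  N_m(A,I)=\hPi_{|A|+|I|}\,f_m(A,I).
\]
Thus $N_n(A,\varnothing)=\cL_A$ and $N_0(\varnothing,I)=\cM_I$.

\begin{lemma}\label{lemMove}
Let $m\in[n]$, $A\subseteq[m-1]$ and $I\subseteq[n]\setminus[m]$. In the notation of Proposition~\ref{propRaise},
\[
  \omega T_1^y\cdots T_{n-1}^y\,f_m(A,I)=q^{|A|+|I|}f_{m-1}(A,I).
\]
\end{lemma}

\begin{proof}
Put $r_k=rq^{-|I_{>k}|}$ and
\[
  \phi(y)=\frac{y}{1+ry/t},\qquad \chi_a(y)=\frac{1+ay/t}{1+ry/t}.
\]
By the second identity in~\eqref{eqG}, $f_m(A,I)$ is the symmetric series $\prod_iG(y_i)$ times one further factor for each $y_i$:
\begin{itemize}
\item for $y_i=tx_k$ with $k>m$, a scalar multiple of $\phi(y_i)$ if $k\in I$, and $\chi_{r_k}(y_i)$ if $k\notin I$;
\item for $y_i=x_k$ with $k<m$, the factor $y_i$ if $k\in A$, and $1$ if $k\notin A$;
\item for $y_n=x_m$, the factor $1=\chi_r(y_n)$.
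\end{itemize}
The operator $T_i^y$ fixes $1$ and $\chi_a(y_i)\chi_a(y_{i+1})$. By~\eqref{eqT}, after taking out the symmetric denominator,
\[
  T_i^y\,y_i=q\,y_{i+1},\qquad
  T_i^y\bigl(\phi(y_i)\chi_a(y_{i+1})\bigr)=q\,\chi_{a/q}(y_i)\,\phi(y_{i+1}).
\]

Apply $T_{n-1}^y,\ldots,T_1^y$ in turn. The factor in the last position travels to the first, and every other factor moves one place to the right. The traveling factor equals $\chi_r=1$ while it passes $x_{m-1},\ldots,x_1$, and it equals $\chi_{r_k}$ when it meets $tx_k$. So one of the four rules above always applies. It arrives as $\chi_{r_m}(y_1)$, and a factor $q$ has appeared for each element of $A\cup I$.

Now $\omega$ sends $y_i$ to $y_{i-1}$ for $i>1$ and $y_1$ to $tx_m$. It returns the other factors to their places, and it replaces $G(x_m)$ by $G(tx_m)$ in $\prod_iG(y_i)$. The lemma follows because $\chi_{r_m}(tx_m)G(tx_m)=p_{I,m}G^\sharp(x_m)$.
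\end{proof}

\begin{theorem}\label{thmAlg}
For every $A\subseteq[n]$, we have $\cL_A=x_A\,\cF(z^A)$.
\end{theorem}

\begin{proof}
Take $m,A,I$ as in Lemma~\ref{lemMove}, and let $w=|A|+|I|$. Write $f=f_m(A,I)$, $g=f_{m-1}(A,I)$, and
\[
  a_0=N_m(A,I),\quad a_1=N_m(A\cup\{m\},I),\quad
  b_0=N_{m-1}(A,I),\quad b_1=N_{m-1}(A,I\cup\{m\}).
\]
The first identity in~\eqref{eqG} gives
\[
  g-f=s\,f_m(A\cup\{m\},I)+f_{m-1}(A,I\cup\{m\}).
\]
Hence $\theta:=\hPi_{w+1}(g-f)$ equals $sa_1+b_1$. We claim that
\begin{equation}\label{eqTwo}
  b_0-a_0=(1-q^w)\theta,\qquad a_1=x_m(b_0-\theta).
\end{equation}
For $w\geq1$ the first relation holds because $\hPi_w=(1-q^w)\hPi_{w+1}$, and for $w=0$ because $a_0=b_0=1$. For the second, Proposition~\ref{propRaise} and Lemma~\ref{lemMove} give
\[
  a_1=\frac{\hPi(x_mf)}{(q;q)_w}
  =x_m\Bigl(-\theta+\frac{(1-q^w)\hPi g+f(0)}{(q;q)_w}\Bigr).
\]
The last fraction is $b_0$, since $f(0)=0$ if $w\geq1$ and $f(0)=1$ if $w=0$.

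Solving~\eqref{eqTwo} with $\theta=sa_1+b_1$, we find
\begin{equation}\label{eqStep}
  a_1=x_m\,\frac{b_0-b_1}{1+sx_m},\qquad
  a_0=\frac{(1+sx_mq^w)\,b_0+(q^w-1)\,b_1}{1+sx_m}.
\end{equation}

Now let $A\subseteq[n]$ be arbitrary. Starting from $\cL_A=N_n(A,\varnothing)$, apply~\eqref{eqStep} for $m=n,n-1,\ldots,1$. This expands $\cL_A$ in the $\cM_I$. In the term indexed by $I$, the value of $w$ at stage $m$ is $|A_{<m}|+|I_{>m}|$. So that stage contributes the $m$th factor of~\eqref{eqF} at $z_m=z_m^A$, multiplied by $x_m$ if $m\in A$.
\end{proof}

\begin{example}
Let $n=1$. Then $\hPi x_1^{m+1}=(t;t)_m\,x_1^{m+1}$, and Theorem~\ref{thmAlg} is the contiguous relation
\[
  (1+sx_1)\cL_{\{1\}}=x_1\bigl(1-(ut+r)\cL_{\{1\}}^\sharp\bigr).
\]
To first order in $u,r,s$, this agrees with $\cL_{\{1\}}=x_1-(ut+r+s)x_1^2+\cdots$, computed from~\eqref{eqL}.
\end{example}

\section{Deletion of the main diagonal}\label{secDeletion}

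In this section we split a signed parking function into a word and a smaller signed parking function. The empty parking function is allowed throughout.

\subsection{Base words}

Call step $i$ a \emph{touch} if $a_i=0$ and $i\notin\DD$, a \emph{dot} if $a_i=0$ and $i\in\DD$, and a \emph{head} if $a_i=1$ and $i\notin\DD$. The labels of the touches, in path order, form the \emph{touch word}.

\begin{definition}\label{defBase}
A \emph{base word} is a word whose letters are of three kinds. Touches and dots are signed letters, and heads are unsigned letters, which may be starred. We impose three conditions.
\begin{enumerate}[(1)]
\item The first letter, if there is one, is a touch.
\item If a touch or dot $c$ is directly followed by a dot or head $z$, then $c\prec z$.
\item Every starred head directly follows a touch or a dot.
\end{enumerate}
A dot is \emph{special} if it directly follows a maximal run of heads whose first letter is starred. For a base word $W$, count the pairs of letters, $c$ to the left of $c'$, such that
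\begin{enumerate}[(a)]
\item $c$ is a touch or a special dot, $c'$ is a dot, and $c\prec c'$; or
\item $c$ is a head, $c'$ is a touch or a dot, and $c'\prec c$; or
\item $c$ is a special dot, $c'$ is a touch, and $c'\prec c$.
\end{enumerate}
Subtract $1$ for each dot that is not special, and $1$ for each pair of a starred head and a dot to its right. The result is $\st(W)$.
\end{definition}

Given a signed parking function $\pi$, let $W(\pi)$ list its touches, dots and heads in path order. The signs of the heads are dropped, and the heads in $\RR$ are starred. Let $\pi'$ be obtained by erasing the steps with $a_i=0$, lowering the other $a_i$ by one, and removing the decorations of the heads.

\begin{proposition}\label{propDeletion}
The map $\pi\mapsto(W(\pi),\pi')$ is a bijection onto the pairs of a base word $W$ and a signed parking function $\pi'$ whose touch word, without its signs, is the sequence of heads of $W$. If $\pi$ has touch word $\alpha$, then
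\[
  \dinv(\pi)=\dinv(\pi')+\inv(\alpha)+\st(W(\pi)),\qquad
  \area(\pi)=\area(\pi')+\#\{i\notin\RR:a_i\geq1\}.
\]
\end{proposition}

\begin{proof}
A step with $a_i\geq1$ that follows a touch or a dot is a rise with $a_i=1$, hence a head. So the steps with $a_i\geq1$ fall into \emph{segments}, each running from a head until just before the next head, touch or dot. These are the pieces into which $\pi'$ is cut at its touches. We recover $\pi$ by substituting the raised pieces of $\pi'$ for the heads of $W(\pi)$.

Conversely, make this substitution in an arbitrary word of touches, dots and heads. The conditions of Definition~\ref{defPF} on a step involve only that step and its predecessor. A step in a segment, other than its head, has the same predecessor as in $\pi'$ and satisfies them. There is no condition on a touch, or on a dot or unstarred head that follows a segment. By~\eqref{eqSignless}, the remaining conditions are (1)--(3) of Definition~\ref{defBase}. This proves the bijection. The formula for $\area$ is immediate.

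For a decorated valley inside a segment, the step $p$ in~\eqref{eqStar} lies in the same segment and $a_{p+1}\geq2$. So it is a star valley in $\pi$ if and only if it is one in $\pi'$. Also by~\eqref{eqStar}, a dot is a star valley if and only if it is special. In the last term of~\eqref{eqDinv}, a head can only be paired with a dot. Hence the contributions to~\eqref{eqDinv} that involve no touch or dot add up to $\dinv(\pi')$.

Among the other contributions, the inversions between two touches give $\inv(\alpha)$. The remaining inversions of types (1) and (3) are the pairs~(a), those of type (2) are the pairs~(b), and those of type (4) are the pairs~(c). The two negative terms of~\eqref{eqDinv} give the two subtractions in $\st(W(\pi))$.
\end{proof}

\begin{example}
Let $\pi$ have area sequence $(0,1,1,0,0,1,0)$ and labels $(2^+,3^-,3^-,4^+,1^+,2^-,1^-)$, with $\RR=\{2\}$ and $\DD=\{3,4,7\}$. Then $\DD^*=\{4\}$ and $\dinv(\pi)=6-2-2=2$. Marking dots by a dot, we have
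\[
  W(\pi)=2^+\ 3^\ast\ \dot4^+\ 1^+\ 2\ \dot1^-,\qquad \st(W(\pi))=1+3+1-1-2=2.
\]
The path $\pi'$ has area sequence $(0,0,0)$ and labels $(3^-,3^-,2^-)$, and its second step is decorated. Both $\dinv(\pi')$ and $\inv(2^+1^+)$ are zero, in agreement with Proposition~\ref{propDeletion}.
\end{example}

\subsection{The deletion recurrence}

For a signed word $\alpha$, define
\begin{equation}\label{eqFalpha}
  F_\alpha=\sum_\pi u^{N-|\alpha|-|\RR|-|\DD|}\,r^{|\RR|}s^{|\DD|}\,
  q^{\dinv(\pi)-\inv(\alpha)}t^{\area(\pi)}\prod_{i\text{ not a touch}}\wt(w_i).
\end{equation}
The sum is over the signed parking functions $\pi$ with touch word $\alpha$, of any size $N$ and with any decorations. In particular $F_\varnothing=1$. For any family $H=(H_\beta)$ indexed by signed words, and unsigned letters $i_1,\ldots,i_m$, put
\begin{equation}\label{eqBracket}
  \langle i_1\cdots i_m\rangle_H
  =\sum_{\beta_1\in\{i_1^-,i_1^+\}}\cdots\sum_{\beta_m\in\{i_m^-,i_m^+\}}
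  q^{\inv(\beta)}\wt(\beta)H_\beta.
\end{equation}
Introduce a variable $v$ and a variable $\zeta_d$ for each signed letter $d$, and give a base word the weight
\[
  \wt(W)=q^{\st(W)}\,v^{\#\{\text{unstarred heads}\}}\,r^{\#\{\text{starred heads}\}}\prod_{\text{dots }d}\zeta_d.
\]

\begin{proposition}\label{propRecurrence}
Set $v=ut$ and $\zeta_d=s\wt(d)$. Then $(F_\alpha)$ is the only family of series with $F_\varnothing=1$ and
\begin{equation}\label{eqRecurrence}
  F_\alpha=\sum_W\wt(W)\,\langle i_1\cdots i_m\rangle_{F^\sharp}
\end{equation}
for all $\alpha$. Here $W$ runs over the base words whose touches spell $\alpha$, and $i_1,\ldots,i_m$ are the heads of $W$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{propDeletion}. A head gains one unit of area unless it is starred, which accounts for the weights $ut$ and $r$. Every other step of $\pi'$ gains one unit unless it is a decorated rise, which accounts for the substitution $\sharp$. The bracket restores the two factors omitted from $F_\beta$, where $\beta$ is the touch word of $\pi'$. This proves~\eqref{eqRecurrence}.

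The degree of $\wt(W)$ in $u,r,s$ is the number of heads and dots, and a word without heads involves only $F_\varnothing$. Uniqueness follows by induction on the degree.
\end{proof}

\section{Base words without decorated rises}\label{secNoRise}

In this section and the next, $v$ and the $\zeta_d$ are independent variables.

Let $\cQ_n$ be the algebra over $\mathbb Q(q)$ generated by $Q_1,\ldots,Q_n$, subject to $Q_i^2=0$ and $Q_iQ_k=qQ_kQ_i$ for $i<k$. It has a basis $\{Q_I:I\subseteq[n]\}$, where $Q_I$ is the product of the $Q_i$ with $i\in I$ in decreasing order. Put $S=Q_1+\cdots+Q_n$, and let $\tau$ be the linear map $Q_I\mapsto q^{|I|}Q_I$. For disjoint $I,J$ and for $m\geq0$,
\begin{equation}\label{eqQ}
  Q_IQ_J=\prod_{k\in J}q^{|I_{<k}|}\cdot Q_{I\cup J},\qquad
  S^m=\frac{(q;q)_m}{(1-q)^m}\sum_{|J|=m}Q_J.
\end{equation}
The second formula is the enumeration of permutations by inversions. Summing over the same words as in~\eqref{eqRecurrence}, define
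\[
  K_\alpha=\sum_W\wt(W)\,Q_{i_1}\cdots Q_{i_m}\in\cQ_n[v,r][[\zeta]],\qquad
  K_\alpha^\circ=K_\alpha\big|_{v=1,\ r=0}.
\]

For $I\subseteq[n]$ and a letter $z$, put $\rho_z(\alpha,I)=\lambda_z(\alpha)+\#\{i\in I:z<i\}$. Let
\[
  \varphi_z(\rho)=
  \begin{cases}
    [\rho]_q,&z\text{ unsigned},\\
    1/(\zeta_z;q)_\rho,&z\text{ negative},\\
    (-\zeta_z;q)_\rho,&z\text{ positive},
  \end{cases}
  \qquad\qquad
  \kappa_I(\alpha)=\prod_z\varphi_z\bigl(\rho_z(\alpha,I)\bigr),
\]
where the product is over the elements of $I$ and all $2n$ signed letters.

\begin{proposition}\label{propProduct}
We have $K_\alpha^\circ=\sum_{I\subseteq[n]}\kappa_I(\alpha)\,Q_I$.
\end{proposition}

\begin{proof}
The coefficient of $Q_I$ counts the base words without stars whose heads are the elements of $I$, each used once. The exponent of $q$ is $\st(W)$ plus the number of pairs of a head and a larger head to its right. Deleting all copies of the smallest letter among the heads and dots of such a word leaves a base word, because $c\prec z<z'$ implies $c\prec z'$. So we may build each word from $\alpha$, in a unique way, by inserting heads and dots in decreasing order of value.

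When $z$ is to be inserted, call a letter of the current word \emph{active} if it is a head, or a touch $c$ with $c\prec z$. There are $\rho=\rho_z(\alpha,I)$ active letters. All heads and dots already present are larger than $z$. Hence a run of copies of $z$ may be placed directly after an active letter and nowhere else, and the next letter imposes no condition. A run of dots may have length greater than one exactly when $z$ is negative.

A head placed after the $k$th active letter from the right makes a new pair with each of the $k-1$ active letters to its right, and with nothing else. This gives the factor $[\rho]_q$. A dot placed after the $k$th active letter from the left makes a new pair with each of those $k$ letters, and with nothing else. As it is not special, its weight is $q^{k-1}\zeta_z$. This gives $\prod_{k=1}^\rho(1-q^{k-1}\zeta_z)^{-1}$ if $z$ is negative, and $\prod_{k=1}^\rho(1+q^{k-1}\zeta_z)$ if $z$ is positive. These factors do not depend on the earlier choices, so they multiply.
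\end{proof}

Below, $d\alpha$ denotes the word $\alpha$ with the letter $d$ put in front, and sums over $d$ run over signed letters.

\begin{lemma}\label{lemPascal}
For every signed word $\alpha$,
\[
  K^\circ_{1^-\alpha}\,(1-S)=\tau\Bigl(K^\circ_\alpha+\sum_dq^{\lambda_d(\alpha)}\zeta_d\,K^\circ_{d\alpha}\Bigr).
\]
\end{lemma}

\begin{proof}
Fix $I$ and write $\rho_z=\rho_z(\alpha,I)$. Since $1^-\prec z$ for every letter $z$, we have $\kappa_I(1^-\alpha)=\prod_z\varphi_z(\rho_z+1)$. For unsigned $i$ and signed $d$,
\[
  \varphi_i(\rho+1)=q\,\varphi_i(\rho)+1,\qquad
  \varphi_d(\rho+1)=\varphi_d(\rho)+q^\rho\zeta_d\,\varphi_d(\rho+\one{d\prec d}).
\]
Apply these rules to the factors in increasing order of $z$, each time keeping the first term and setting the second aside. What is left at the end is $q^{|I|}\kappa_I(\alpha)$.

The term set aside at $z$ contains $q^{\#\{i\in I:\,i<z\}}$, the factors $\varphi_{z'}(\rho_{z'})$ for $z'<z$, and the factors $\varphi_{z'}(\rho_{z'}+1)$ for $z'>z$. If $z=i\in I$, these arguments are the numbers $\rho_{z'}(1^-\alpha,I\setminus\{i\})$. If $z=d$, these arguments and $\rho_d+\one{d\prec d}$ are the numbers $\rho_{z'}(d\alpha,I)$, and $\#\{i\in I:i<d\}+\rho_d=|I|+\lambda_d(\alpha)$. Therefore
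\[
  \kappa_I(1^-\alpha)-\sum_{i\in I}q^{|I_{<i}|}\kappa_{I\setminus\{i\}}(1^-\alpha)
  =q^{|I|}\Bigl(\kappa_I(\alpha)+\sum_dq^{\lambda_d(\alpha)}\zeta_d\,\kappa_I(d\alpha)\Bigr).
\]
By~\eqref{eqQ} and Proposition~\ref{propProduct}, this is the coefficient of $Q_I$ in the claimed identity.
\end{proof}

\section{Base words with decorated rises}\label{secRise}

We now obtain $K_\alpha$ from $K_\alpha^\circ$ by a linear map that does not depend on $\alpha$. Put
\[
  \psi_m=\prod_{h=0}^{m-1}\frac{v+rq^{-h}}{1+rq^{-h-1}S},\qquad
  \Psi(Q_I)=Q_I\,\psi_{|I|},\qquad \Psi_+(Q_I)=Q_I\,\psi_{|I|+1}.
\]
The inverses exist because $S$ is nilpotent. Extend $\Psi$ and $\Psi_+$ linearly over $\mathbb Q(q)[v,r][[\zeta]]$. For every $f$,
\begin{equation}\label{eqPsi}
  \Psi(Q_if)=Q_i\,\Psi_+f,\qquad
  \Psi_+f=v\,\Psi f+r\,\Psi\tau^{-1}\bigl(f(1-S)\bigr).
\end{equation}
The first identity is clear. For $f$ of degree $m$ in the $Q_i$, the second is the relation
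\[
  \psi_{m+1}=v\psi_m+rq^{-m}\psi_m-rq^{-m-1}S\psi_{m+1}
\]
multiplied on the left by $f$.

For a signed letter $c$, let $\sigma_c$ be the substitution $\zeta_d\mapsto q^{\one{c\prec d}}\zeta_d$. In particular $\sigma:=\sigma_{1^-}$ multiplies every $\zeta_d$ by $q$. For a fixed word $\alpha$, define the operators
\[
  L_cf=\sum_{i\in[n]:\ c\prec i}q^{\lambda_i(\alpha)}Q_i\cdot f\big|_{\zeta_d\mapsto q\zeta_d\text{ for all }d\prec i},
  \qquad L=L_{1^-},
\]
and the series
\[
  U_c=K_\alpha+q^{-1}\sum_{d:\ c\prec d}\zeta_d\,\sigma_d^{-1}K_{d\alpha},\qquad
  U=U_{1^-},\qquad
  V=\sigma^{-1}\Bigl(K_\alpha+\sum_dq^{\lambda_d(\alpha)}\zeta_d\,K_{d\alpha}\Bigr).
\]

\begin{lemma}\label{lemFirst}
For every signed letter $c$ and signed word $\alpha$,
\begin{equation}\label{eqFirst}
  K_{c\alpha}=\sigma_c\Bigl(U_c+L_c(1-vL)^{-1}(vU+rV)\Bigr).
\end{equation}
These relations and $K_\varnothing=1$ determine all the $K_\alpha$.
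\end{lemma}

\begin{proof}
Write a base word with touch word $c\alpha$ as $c\,H\,W'$, where $H$ is a maximal run of heads, possibly empty. The pairs with left member $c$ are recorded by $\sigma_c$. A head $i$ of $H$ contributes $Q_i$ and pairs with the touches and dots of $W'$ that are $\prec i$. This is the $i$th summand of $L$. Only the first head is restricted, by $c\prec i$, and only it may be starred. A star costs $q^{-1}$ for each dot of $W'$, which is recorded by $\sigma^{-1}$.

It remains to count what happens inside $W'$. The words $W'$ that are empty or begin with a touch contribute $K_\alpha$. If $W'$ begins with a dot $d$, turning that dot into a touch gives an arbitrary base word with touch word $d\alpha$. There are two cases.
\begin{itemize}
\item If $H$ has no star, the dot is not special. It costs $q^{-1}$ and lacks the pairs~(a) that the touch would have, so it contributes $q^{-1}\zeta_d\,\sigma_d^{-1}K_{d\alpha}$.
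\item If $H$ has a star, the dot is special. It has the same pairs~(a) as the touch, as well as $\lambda_d(\alpha)$ pairs~(c), so it contributes $q^{\lambda_d(\alpha)}\zeta_dK_{d\alpha}$.
\end{itemize}
We must require $c\prec d$ only when $H$ is empty. The cases where $H$ is empty, nonempty without a star, and starred thus give the terms with $U_c$, $vU$ and $rV$.

Uniqueness follows by induction on the degree in the $\zeta_d$ and, within a degree, on the length of the touch word.
\end{proof}

\begin{theorem}\label{thmRise}
For every signed word $\alpha$, we have $K_\alpha=\Psi K_\alpha^\circ$.
\end{theorem}

\begin{proof}
Since $\Psi1=1$, it is enough to show that the family $\Psi K^\circ$ satisfies~\eqref{eqFirst}. Let $U_c^\circ,U^\circ,V^\circ$ be the specializations at $v=1$, $r=0$, and put $Z=(1-L)^{-1}U^\circ$. Then $Z=U^\circ+LZ$, and~\eqref{eqFirst} specializes to
\begin{equation}\label{eqFirstZero}
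  K^\circ_{c\alpha}=\sigma_c(U_c^\circ+L_cZ).
\end{equation}
For $c=1^-$ this says that $K^\circ_{1^-\alpha}=\sigma Z$. Lemma~\ref{lemPascal} therefore reads $\tau^{-1}\bigl(Z(1-S)\bigr)=V^\circ$.

The maps $\Psi$ and $\Psi_+$ commute with rescaling the $\zeta_d$ and with multiplication by them. So~\eqref{eqPsi} gives $\Psi L_c=L_c\Psi_+$ and
\[
  \Psi_+Z=v\,\Psi(U^\circ+LZ)+r\,\Psi V^\circ=vL\,\Psi_+Z+v\,\Psi U^\circ+r\,\Psi V^\circ.
\]
Solve this for $\Psi_+Z$, and apply $\Psi$ to~\eqref{eqFirstZero}. The result is
\[
  \Psi K^\circ_{c\alpha}=\sigma_c\Bigl(\Psi U_c^\circ+L_c(1-vL)^{-1}\bigl(v\,\Psi U^\circ+r\,\Psi V^\circ\bigr)\Bigr).
\]
This is~\eqref{eqFirst} for the family $\Psi K^\circ$.
\end{proof}

\begin{example}
Take $\alpha=1^+2^+$ and consider the coefficient of $\zeta_{3^+}Q_4$. There are six words, and in each the head may be starred. Their contributions are
\[
\begin{array}{ll@{\qquad}ll@{\qquad}ll}
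  1^+\,4\ \dot3^+\,2^+:&q^2v+q^3r,&
  1^+\,2^+\,4\ \dot3^+:&q^2(v+r),&
  1^+\,\dot3^+\,4\ 2^+:&q(v+r),\\[2pt]
  1^+\,4\ 2^+\,\dot3^+:&q^3v+q^2r,&
  1^+\,2^+\,\dot3^+\,4:&q(v+r),&
  1^+\,\dot3^+\,2^+\,4:&v+r.
\end{array}
\]
The sum is $(v+r)[2]_q[3]_q$. This agrees with Proposition~\ref{propProduct} and Theorem~\ref{thmRise}, since $\rho_4=2$ and $\rho_{3^+}=3$ for $I=\{4\}$.
\end{example}

\section{The solution of the recurrence}\label{secSolution}

We return to $v=ut$ and $\zeta_d=s\wt(d)$, and show that the family
\[
  H_\alpha:=\cF\bigl(q^{\lambda_1(\alpha)},\ldots,q^{\lambda_n(\alpha)}\bigr)
\]
solves the recurrence~\eqref{eqRecurrence}.

\subsection{The summation over signs}

Define linear maps $\ev$ and $\ev^\sharp$ from $\cQ_n$ to series by
\[
  \ev(Q_A)=(q-1)^{|A|}\cL_A,\qquad \ev^\sharp(Q_A)=(q-1)^{|A|}\cL_A^\sharp.
\]
We extend both linearly over the ring of series.

\begin{lemma}\label{lemSigns}
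For all $i_1,\ldots,i_m\in[n]$, we have $\langle i_1\cdots i_m\rangle_H=\ev(Q_{i_1}\cdots Q_{i_m})$. The same holds with $H^\sharp$ and $\ev^\sharp$.
\end{lemma}

\begin{proof}
First replace $\cF$ in the definition of $H$ by a monomial $\prod_iz_i^{\epsilon_i}$ with $\epsilon_i\in\{0,1\}$. Let $m_i$ be the multiplicity of $i$ in $i_1\cdots i_m$, and let $\iota=\#\{a<b:i_a<i_b\}$. For $\beta$ as in~\eqref{eqBracket}, $\inv(\beta)$ is $\iota$ plus, for each negative letter, the number of later letters of the same absolute value. Also, $\lambda_i(\beta)$ is $m_1+\cdots+m_{i-1}$ plus the number of letters $i^-$. The signs can thus be summed independently, and the bracket equals
\[
  q^\iota\prod_{i=1}^n\Bigl(q^{\epsilon_i(m_1+\cdots+m_{i-1})}\,x_i^{m_i}\prod_{k=0}^{m_i-1}(q-q^{k+\epsilon_i})\Bigr).
\]
This vanishes if some $m_i\geq2$. If the letters are distinct and form the set $A$, it equals $q^\iota(q-1)^{|A|}x_A$ times the value of the monomial at $z^A$.

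The polynomial $\cF$ is a linear combination of such monomials. Hence $\langle i_1\cdots i_m\rangle_H$ is $0$ in the first case. In the second case it is $q^\iota(q-1)^{|A|}x_A\cF(z^A)$, which equals $q^\iota\ev(Q_A)$ by Theorem~\ref{thmAlg}. Correspondingly, $Q_{i_1}\cdots Q_{i_m}$ is $0$ or $q^\iota Q_A$. Applying $\sharp$ gives the last assertion.
\end{proof}

\begin{lemma}\label{lemPsiEv}
For $I\subseteq[n]$, we have $\ev^\sharp(\Psi Q_I)=(q-1)^{|I|}\cM_I$.
\end{lemma}

\begin{proof}
Both sides are $1$ for $I=\varnothing$, so let $m=|I|\geq1$. The $q$-binomial theorem and~\eqref{eqQ} give
\[
  \prod_{h=1}^m\frac1{1+rq^{-h}S}
  =\sum_{a\geq0}\frac{(q^m;q)_a}{(q;q)_a}(-rq^{-m}S)^a
  =\sum_{J\subseteq[n]}(q^m;q)_{|J|}\Bigl(\frac{rq^{-m}}{q-1}\Bigr)^{|J|}Q_J.
\]
Multiply on the left by $Q_I$, and note that $|I_{<k}|-m=-|I_{>k}|$ for $k\notin I$. We obtain
\[
  \Psi Q_I=\prod_{k\in I}\bigl(ut+rq^{-|I_{>k}|}\bigr)
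  \sum_{J\subseteq[n]\setminus I}(q^m;q)_{|J|}\prod_{k\in J}\frac{rq^{-|I_{>k}|}}{q-1}\cdot Q_{I\cup J}.
\]
Since $(q^m;q)_{|J|}\,\hPi_{m+|J|}=\hPi_m$, applying $\ev^\sharp$ gives
\[
  (q-1)^m\,\hPi_m\Biggl(\prod_{k\in I}p_{I,k}
  \sum_{J\subseteq[n]\setminus I}\ \prod_{k\in J}rq^{-|I_{>k}|}x_k\ \prod_{k=1}^nG^\sharp(x_k)\Biggr).
\]
The sum over $J$ is $\prod_{k\notin I}p_{I,k}$, so this is $(q-1)^m\cM_I$.
\end{proof}

\begin{theorem}\label{thmComb}
For every signed word $\alpha$, we have $F_\alpha=\cF(q^{\lambda_1(\alpha)},\ldots,q^{\lambda_n(\alpha)})$.
\end{theorem}

\begin{proof}
We check that $H$ has the two properties in Proposition~\ref{propRecurrence}. At $z=(1,\ldots,1)$, the term of~\eqref{eqF} indexed by a nonempty set $I$ vanishes, because of its factor at $k=\max I$. So $H_\varnothing=\cM_\varnothing=1$.

By Lemma~\ref{lemSigns}, the right side of~\eqref{eqRecurrence} for the family $H$ is $\ev^\sharp(K_\alpha)$. Theorem~\ref{thmRise}, Proposition~\ref{propProduct} and Lemma~\ref{lemPsiEv} give
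\[
  \ev^\sharp(K_\alpha)=\sum_{I\subseteq[n]}(q-1)^{|I|}\kappa_I(\alpha)\,\cM_I.
\]
Fix $I$ and $k\in[n]$, and put $\rho=\lambda_k(\alpha)+|I_{>k}|$. By~\eqref{eqSignless}, $\rho_{k^+}=\rho_k=\rho$ and $\rho_{k^-}=\rho+\one{k\in I}$. The letters of absolute value $k$ therefore contribute to $(q-1)^{|I|}\kappa_I(\alpha)$ the factor
\[
  (q^\rho-1)\frac{(-qsx_k;q)_\rho}{(-sx_k;q)_{\rho+1}}=\frac{q^\rho-1}{1+sx_k}\quad\text{if }k\in I,
  \qquad
  \frac{(-qsx_k;q)_\rho}{(-sx_k;q)_\rho}=\frac{1+sx_kq^\rho}{1+sx_k}\quad\text{if }k\notin I.
\]
These are the factors of~\eqref{eqF} at $z_k=q^{\lambda_k(\alpha)}$. Hence $\ev^\sharp(K_\alpha)=H_\alpha$, and $H=F$ by uniqueness.
\end{proof}

\subsection{Proof of Theorem~\ref{thmMain}}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Group the signed parking functions with $j$ touches by their touch word. By~\eqref{eqFalpha}, Theorem~\ref{thmComb}, Lemma~\ref{lemSigns} and~\eqref{eqQ},
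\begin{align*}
  \sum_{d\geq j}\sum_{k,\ell\geq0}u^{d-j}r^ks^\ell
  \sum_{\substack{\pi\in\PF_{d+k+\ell,\pm}^{\ast k,\bullet\ell}\\ \touch(\pi)=j}}
  q^{\dinv(\pi)}t^{\area(\pi)}\prod_i\wt(w_i)
  &=\sum_{|\alpha|=j}q^{\inv(\alpha)}\wt(\alpha)F_\alpha\\
  &=\ev(S^j)=(-1)^j(q;q)_j\sum_{|A|=j}\cL_A.
\end{align*}
Compare coefficients with Proposition~\ref{propTheta}. For every $n$, the inner sum on the left is equal to $(\Theta_{e_\ell}\Theta_{e_k}\nabla E_{d,j})[(q-1)X_n]$. Now take $n=d+k+\ell$ and apply Proposition~\ref{propSigned}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corMain}]
Part~(1) is the sum of Theorem~\ref{thmMain} over $j$, as $\sum_jE_{d,j}=e_d$. Part~(2) follows from part~(1) and the identity $\Theta_{e_k}\nabla e_d=\Delta'_{e_{d-1}}e_{d+k}$ of \cite[Theorem~3.1]{DIVW21}.
\end{proof}

As pointed out in~\cite{BGLQZ}, the case $k=0$ of Theorem~\ref{thmMain} also implies the generalized valley Delta conjecture of Qiu and Wilson~\cite{QW20}, by a theorem of Iraci and Vanden Wyngaerd~\cite{IW22}.

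\section*{Use of AI tools}

This paper was written by an AI system. Its proofs and examples have not been checked by running code or in a proof assistant.

\end{document}
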